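# Anomalously Slow Approach to Hydrodynamic Expansion in a Resonant Fermi-Fermi Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the two signatures of hydrodynamic expansion in a mass-imbalanced Fermi mixture, the inversion of the aspect ratio and the collective flow, approach their ideal values as the Knudsen number $K$ tends to zero. We use the Boltzmann equation with Pauli blocking and no closure approximation. In linear response about a spherical trap with equal frequencies, the collective flow converges with an error $O(K)$. The aspect ratio of the light species instead misses its ideal value by an amount of exact order $[K\sqrt{\ln(1/K)}]^{m_1/m_2}$, so the mass ratio appears as an exponent. For the nonlinear equation we prove a fractional-power lower bound that covers the anisotropic trap of the original ⁶Li-⁴⁰K experiment.

---

Anisotropic expansion has been a standard test of hydrodynamics in Fermi gases for more than two decades [1], and its deviation from ideal flow is used to measure viscosity [2]. This use rests on the expectation that the deviation is proportional to the Knudsen number, as it is in relaxation-time models [3]. The dilute edge of the cloud complicates the analysis [4,5], but for equal masses the usual cutoff estimate changes only a logarithmic factor.

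Trenkwalder *et al.* [6] extended such experiments to ⁶Li-⁴⁰K. They observed the inversion of both aspect ratios, a joint expansion of the two species, and a hydrodynamic core inside a halo of light atoms. Ravensbergen *et al.* [7] found a core and halo in ¹⁶¹Dy-⁴⁰K, reproduced them by Monte Carlo simulation, and identified them as a generic effect of mass imbalance. The drag has since been measured through dipole modes [8]. Euler limits for binary mixtures have been derived by Hilbert expansion [9], an approach that does not describe the edge of a finite cloud. To our knowledge, no previous work determines how an expanding Fermi-Fermi mixture approaches ideal flow.

In this Letter, we derive that approach from the Boltzmann equation. The two signatures follow different laws. Collective flow has an error at most of first order in $K$, while the elliptic flow of the light species has an error given by a fractional power.

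In heavy-ion physics, too, elliptic flow is extrapolated to the ideal limit with a correction linear in $K$ [10]. The reason this fails here is simple. Light atoms collide only with heavy ones, so their viscosity is proportional to the density ratio $n_1/n_2$, which grows exponentially towards the edge. The growth stops where an atom crosses one scale height between collisions, as at the base of a planetary exosphere [11]. The proofs below show that this thin shell sets the size of the error.

We label the light species by 1 and the heavy one by 2. The mass $m_1$, the initial thermal energy $k_BT$ and a reference trap frequency $\omega$ are set to one. The occupation numbers $0\le f_i\le1$ obey

$$
(\partial_t+v\cdot\nabla)f_1=\frac1{Km_1^3}\int B\,(F'-F)\,dv_*\,d\sigma ,\qquad F=f_1f_2(1-f_1')(1-f_2'), \tag{1}
$$

and the corresponding equation for $f_2(v_*)$, with $m_2^3$ and $dv$. A prime means that the relative velocity $w=v-v_*$ has been turned into the direction $\sigma$ at fixed center-of-mass velocity. Atoms are counted with the measure $m_i^3\,dx\,dv$.

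On resonance $B=1/[|w|(1+\ell^2w^2)]$, where $\ell\ge0$ accounts for a narrow resonance. The parameter $K$ equals $\hbar\omega/k_BT$ times a function of the masses, so $K\propto N^{-1/3}$ at fixed degeneracy. We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of small $K$, and $a\asymp b$ if this holds in both directions. The masses, the central fugacities $e^{\alpha_i}$ and $\ell$ are arbitrary but fixed.

Both signatures vanish when the species share a spherical trap of frequency one, so we first treat them as linear responses about this point. We use the scaling transformation [12]

$$
x\to x/b,\qquad v\to bv-tx/b,\qquad \tau=\arctan t,\qquad b=\sqrt{1+t^2}.
$$

It maps the entire flight onto a quarter period $0\le\tau\le\pi/2$ in that trap and preserves aspect ratios. In the kernel it replaces $\ell$ by $\ell\cos\tau$. At $\tau=\pi/2$, position represents the asymptotic laboratory velocity.

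With $r=|x|$, put $M_i=[1+e^{m_i(v^2+r^2)/2-\alpha_i}]^{-1}$ and $f_i=M_i+\epsilon M_i(1-M_i)g_i$. To first order,

$$
\partial_\tau g+\mathcal Tg+K^{-1}Lg=0,\qquad \mathcal T=v\cdot\nabla_x-x\cdot\nabla_v . \tag{2}
$$

In the scalar product $\langle g,h\rangle=\sum_im_i^3\int M_i(1-M_i)g_ih_i\,dx\,dv$, the operator $\mathcal T$ is skew-adjoint, and $L$ is bounded and self-adjoint with

$$
\mathcal D(g):=\frac{\langle g,Lg\rangle}K=\frac1{2K}\int BM_1M_2(1-M_1')(1-M_2')\,(g_1'+g_2'-g_1-g_2)^2 .
$$

We write $\mathcal D(g,h)$ for the associated bilinear form. At each $x$, the kernel of $L$ consists of the collision invariants $g_i=c_i+m_i(u\cdot v+\beta v^2/2)$.

Let $\gamma_i$ be the normalized Maxwellians and $z_i=e^{-m_ir^2/2}$. Then $M_i\asymp z_i\gamma_i$ and $1-M_i\asymp1$. We denote the mass densities by $\rho_i$, their sum by $\rho$, and the pressure by $P$, and we set $\Theta=P/\rho$.

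We first consider elliptic flow. A trap deformation proportional to $q(x)=x_3^2-(x_1^2+x_2^2)/2$ gives $g_i(0)\propto m_iq(x)$. For the aspect ratios $A_i$ we define, to first order in $\epsilon$,

$$\Phi_i(\tau)=\frac{A_i(\tau)-1}{A_i(0)-1}.$$

Ballistic flight gives $\cos^2\tau$. Ideal hydrodynamics gives $\cos\sqrt2\tau$ [13], which ends at the inverted value $-0.606$.

**Result I.** *Let $\kappa=m_2/m_1>1$, and define $R$ and $\Gamma$ by*

$$
e^{-\kappa R^2/2}=KR,\qquad \Gamma=e^{-R^2/2}\asymp\big[K\sqrt{\ln(1/K)}\big]^{1/\kappa}. \tag{3}
$$

*For each $\tau\in(0,\pi/2]$, as $K\to0$,*

$$
\Phi_1(\tau)-\cos\sqrt2\tau\asymp\Gamma,\qquad |\Phi_2(\tau)-\cos\sqrt2\tau|\lesssim\sqrt{K\Gamma}. \tag{4}
$$

The proof needs two estimates. The first measures how well interspecies collisions relax a flux at a given density ratio.

**Lemma 1.** *Let $W=(W_1,W_2)$ be polynomial in $v$ of degree at most four, with the coefficients of $W_i$ bounded by $a_i(x)$. If $W$ is orthogonal to the collision invariants at every $x$, then*

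$$
\langle W,g\rangle^2\lesssim K\,\mathcal D(g)\int\Big(a_1^2\frac{z_1}{z_2}+a_2^2\frac{z_2}{z_1}\Big)dx . \tag{5}
$$

*Proof.* Fix $x$ and put $\xi_i=m_i^3M_i(1-M_i)W_i$. Since $\int\xi_i\,dv=0$, integrating in one coordinate after another gives $\xi_i=\operatorname{div}\Xi_i$. Here $\Xi_i$ and its gradient are bounded by $a_iz_i\gamma_i$ times a polynomial.

We adapt an idea used for the Landau equation [14]. With $J(w)=w^2I-w\otimes w$ and $\mu_i=m_i/(m_1+m_2)$, define

$$
Y=J(w)\,[X_1(v)\gamma_2(v_*)-\gamma_1(v)X_2(v_*)],
$$

$$
X_1=\mu_2^{-1}[J(v)+2I/m_2]^{-1}\Xi_1,\qquad X_2=\mu_1^{-1}[J(v_*)+2I/m_1]^{-1}\Xi_2 .
$$

The field $Y$ is tangent to the collision spheres, on which $|w|$ and the center-of-mass velocity are fixed. Hence $\Psi_0=(\mu_2\operatorname{div}_v-\mu_1\operatorname{div}_{v_*})Y$ has zero mean on each sphere. Because $\int J(w)\gamma_2\,dv_*=J(v)+2I/m_2$, and likewise for species 1, the marginals of $\Psi_0$ are $\xi_i-\gamma_i\pi_i$ with cubic polynomials $\pi_i$. These marginals annihilate the collision invariants, and therefore so does the pair $\gamma_i\pi_i$.

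For cubic polynomials $p_1,p_2$, consider $\Psi_1=\gamma_1\gamma_2(p_1+p_2-\overline{p_1+p_2})$, where the bar is the mean over the sphere. The marginals of $\Psi_1$, divided by $\gamma_i$, define a symmetric map on pairs of cubic polynomials. Its kernel consists of the invariants. We can therefore choose $p_1,p_2$ so that these marginals are $\gamma_i\pi_i$.

Now $\Psi=\Psi_0+\Psi_1$ has marginals $\xi_i$ and zero spherical means. It is bounded by $(a_1z_1+a_2z_2)\gamma_1\gamma_2$ times a polynomial, and

$$
\sum_i\int\xi_ig_i\,dv=\frac1{4\pi}\int\Psi\,(g_1+g_2-g_1'-g_2')\,dv\,dv_*\,d\sigma .
$$

The weight in $\mathcal D$ is comparable to $Bz_1z_2\gamma_1\gamma_2/K$, and $1/B$ is polynomially bounded. The Cauchy–Schwarz inequality gives (5). ∎

The second estimate shows that an ideal flow started by deforming only the heavy cloud hardly stirs the halo.

**Lemma 2.** *Let $o=(0,m_2Q(x))$ with a polynomial $Q$. For $|\tau|\le\pi/2$ there is a solution $G(\tau)\in\ker L$ of the linearized Euler equations with $G(0)=o$. Its residual $W=(\partial_\tau+\mathcal T)G$ is orthogonal to $\ker L$ and satisfies $\langle W,g\rangle^2\lesssim K\mathcal D(g)$.*

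*Proof.* Write $G_i=o_i+m_i(\eta+u\cdot v+\beta v^2/2)$ and $s=\beta+2\eta/(5\Theta)$. The conditions $W\perp\ker L$ are the Euler equations

$$
\begin{aligned}
&\partial_\tau\eta=x\cdot u,\qquad \partial_\tau s+\tfrac23\operatorname{div}u=\tfrac25\,x\cdot u/\Theta,\\
&\partial_\tau u+\tfrac52\Theta\nabla s=\beta x-\eta\nabla\ln\Theta-(\rho_2/\rho)\nabla Q ,
\end{aligned}
$$

with zero initial data. They leave

$$
W_i/m_i=v\cdot(\nabla u)v-\tfrac13v^2\operatorname{div}u+\tfrac12(v^2-5\Theta)\,v\cdot\nabla\beta+(\delta_{i2}-\rho_2/\rho)\,v\cdot\nabla Q .
$$

The function $\Theta$ is bounded above and below and has bounded derivatives. The system is thus symmetric hyperbolic, with energy density $u^2+\frac{15}4\Theta s^2+\eta^2$ and bounded propagation speed. Its zeroth-order coefficients are $O(1+r)$. Its source and the derivatives of the source are bounded by $z_2/z_1$ times a polynomial.

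Apply the energy estimate to the solution and its first derivatives with the weight

$$(z_1/z_2)\exp\big[C_1(\pi-|\tau|)\sqrt{1+r^2}\big].$$

For large $C_1$, the time derivative of the weight absorbs all terms growing like $r$, including those from its own gradient. The source has finite weighted norm. Gronwall's inequality, applied first to compactly supported sources, gives

$$\int(z_1/z_2)\big(|\nabla u|^2+|\nabla\beta|^2\big)dx\lesssim1 .$$

Since $\rho_2/\rho\lesssim z_2/z_1\le1$, the integral in (5) is bounded. ∎

*Proof of Result I.* Let $e_0\propto m_iq(x)$ and $e_1\propto m_iv\cdot\nabla q$ be unit vectors. Both lie in $\ker L$. Integration by parts gives $\|m\,v\cdot\nabla q\|^2=2\|mq\|^2$, so that

$$
\mathcal Te_0=\sqrt2e_1,\qquad \mathcal Te_1=-\sqrt2e_0+\psi,\qquad \psi_i=c_0m_iq(v),
$$

with $c_0>0$ and $\psi\perp\ker L$. Take $g(0)=e_0$ and put $S=\sin\sqrt2\tau$. Subtracting the ideal flow $g^0=e_0\cos\sqrt2\tau-e_1S$ leaves $h=g-g^0$ with

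$$
(\partial_\tau+\mathcal T+L/K)h=S\psi,\qquad h(0)=0 . \tag{6}
$$

Its energy balance is

$$
\mathcal E(\tau):=\|h\|^2+2\int_0^\tau\mathcal D(h)=2\int_0^\tau S\langle\psi,h\rangle . \tag{7}
$$

The deviation $\Delta=\langle e_0,h\rangle$ is an average of the two quantities $\Phi_i-\cos\sqrt2\tau$ with fixed positive weights. It obeys $\dot\Delta=\sqrt2\langle e_1,h\rangle$. From $\|g\|^2+2\int\mathcal D(g)=\|g^0\|^2$ and $\mathcal D(g)=\mathcal D(h)$ we get

$$\mathcal E=-2\langle g^0,h\rangle=\sqrt2\,S^2\,\partial_\tau(\Delta/S).$$

This yields the exact sum rule

$$
\Delta(\tau)=\frac{S(\tau)}{\sqrt2}\int_0^\tau\frac{\mathcal E(\tau')}{S(\tau')^2}\,d\tau' . \tag{8}
$$

We bound $\mathcal E$ from both sides by testing (6) with time-independent functions $\varphi$:

$$
\partial_\tau\langle\varphi,h\rangle=\langle\mathcal T\varphi,h\rangle-\mathcal D(\varphi,h)+S\langle\varphi,\psi\rangle . \tag{9}
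$$

Let $\zeta=(r^2-R^2)/2$. In the shell $0\le\zeta\le1$, which has volume $\asymp R$, we have $z_1\asymp\Gamma$ and $z_2\asymp KR$. Each Gaussian integral below is comparable to its contribution from this shell. We decompose $v=v_r\hat x+v_\perp$.

For the upper bound, let $\chi(\zeta)$ rise smoothly from 0 to 1 across the shell, and put $\Omega=\int_0^{v_r}q(v_\perp+s\hat x)\,ds$. Since $x\cdot\nabla_v\Omega=r\,q(v)$, we have $\psi/c_0=\mathcal T\varphi+W+\vartheta$ with

$$
\varphi_1=-\chi\Omega/r,\qquad W_1=(1-\chi)q(v)+\chi'v_r\Omega,\qquad \vartheta_1=\chi\,v\cdot\nabla_x(\Omega/r),
$$

and $\varphi_2=\vartheta_2=0$, $W_2=m_2q(v)$.

The quartic $v_r\Omega$ is even in $v$ and has zero angular mean. Indeed, its terms $v_r^2q(v_\perp)$ and $v_r^4q(\hat x)/3$ have the means $\mp v^4q(\hat x)/15$, and its remaining term is odd in $v_r$. Lemma 1 therefore applies to $W$. We have $K\int_{\zeta\le1}z_1/z_2\,dx\asymp\Gamma$ and $K\int z_2/z_1\,dx\lesssim K\ll\Gamma$. Together with direct integration this gives

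$$
\langle W,h\rangle^2\lesssim\Gamma\mathcal D(h),\qquad \|\varphi\|^2+\|\vartheta\|^2\lesssim\Gamma/R,\qquad \mathcal D(\varphi)+|\langle\varphi,\psi\rangle|\lesssim\Gamma . \tag{10}
$$

Insert the decomposition into (7), eliminate $\langle\mathcal T\varphi,h\rangle$ by (9), and integrate by parts in time. With $\mathcal E_*=\sup_{[0,\tau]}\mathcal E$ and $S\le\sqrt2\tau$, we obtain $\mathcal E_*\lesssim\tau\sqrt{\Gamma\mathcal E_*}+\tau^3\Gamma$. Hence

$$
\mathcal E(\tau)\lesssim\Gamma\tau^2 . \tag{11}
$$

For the lower bound, take a smooth bump $\chi_0(\zeta)\ge0$ in the shell and put

$$
\varphi=(\chi_0q_\perp/r,\;0),\qquad q_\perp=q(v_\perp)+\tfrac12q(\hat x)v_\perp^2 .
$$

The function $q_\perp$ is the part of $q(v)$ with azimuthal numbers $\pm2$ about $\hat x$. It vanishes only at the poles, so $\langle\varphi,\psi\rangle\asymp\Gamma$. It does not depend on $v_r$, so the trap force drops out of

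$$
\mathcal T\varphi_1=\chi_0'\,v_rq_\perp+\chi_0\,v\cdot\nabla_x(q_\perp/r).
$$

The first term is orthogonal to the invariants by azimuthal symmetry. The two terms and $\varphi$ thus satisfy the bounds (10) for $W$, $\vartheta$ and $\varphi$. Integrating (9) and using (11) gives

$$
\Gamma\int_0^\tau S\;\lesssim\;\frac{\Gamma}{\sqrt R}+\Big(\Gamma\int_0^\tau\mathcal D(h)\Big)^{1/2}.
$$

As $R\to\infty$, it follows that $\int_0^\tau\mathcal D(h)\gtrsim\Gamma$ for each fixed $\tau>0$. Only the dissipation inside the shell was used, so this shell produces a finite fraction of all the entropy. Inserting both bounds in (8) gives $\Delta(\tau)\asymp\Gamma$.

It remains to separate the species. Apply Lemma 2 with $Q=q$, and test (6) at time $\tau'$ with $G(\tau'-\tau)$. Since $LG=0$ and $\langle G,\psi\rangle=0$,

$$
|\langle o,h(\tau)\rangle|=\Big|\int_0^\tau\langle W(\tau'-\tau),h(\tau')\rangle\,d\tau'\Big|\lesssim\sqrt{K\Gamma}.
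$$

This is the bound on $\Phi_2$. It is $o(\Gamma)$, so the light species carries the deviation $\Delta$. ∎

We next consider collective flow. Lowering the trap frequency of the heavy species corresponds to $g(0)=o=(0,m_2r^2)$. With $\tilde o=(0,m_2v^2)$, the kinetic energy passed to the heavy atoms during the flight is $\frac\epsilon2[\langle o,g(\pi/2)\rangle-\langle o,\tilde o\rangle]$. We normalize it as

$$
\mathcal C=\frac{\langle o,g(\pi/2)\rangle-\langle o,\tilde o\rangle}{\|o\|^2-\langle o,\tilde o\rangle}.
$$

Ballistic flight gives $\mathcal C=0$. A heavy cloud that follows the unperturbed light flow gives $\mathcal C=1$.

**Result II.** *The coefficient $\mathcal C$ differs from its Euler value $\mathcal C_0$ by $O(K)$, and*

$$
1-\frac{\pi^2}4\lambda\le\mathcal C_0\le1,\qquad \lambda=\frac{\int(\rho_2^2/\rho)\,r^2dx}{\int\rho_2r^2dx}. \tag{12}
$$

*Proof.* Take $G$ from Lemma 2 with $Q=r^2$. The difference $h=g-G$ has the source $-W$, and its energy balance gives $\int\mathcal D(h)\lesssim K$. Testing with $G(\tau'-\pi/2)$ as above gives $|\langle o,h(\pi/2)\rangle|\lesssim K$.

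The denominator of $\mathcal C$ equals $2\int\rho_2r^2dx$. Euler flow conserves $\|G\|$ and $\|\partial_\tau G\|$, and initially $\|\partial_\tau G\|^2=4\int(\rho_2^2/\rho)r^2dx$. Therefore

$$0\le\|o\|^2-\langle o,G(\pi/2)\rangle=\tfrac12\|G(\pi/2)-o\|^2\le\tfrac{\pi^2}8\|\partial_\tau G\|^2,$$

which is (12). ∎

Finally, we show that the failure of first-order scaling survives beyond linear response. We return to Eq. (1) in the laboratory frame and allow any kernel below the unitarity limit, $0\le B\le1/|w|$. The light atoms start in a cigar-shaped trap with $\omega_r>\omega_z$. The heavy atoms start in a harmonic trap with the same axes that is steeper along all three. We now let $\kappa>1$ denote the largest of the ratios $m_2\omega_{2j}^2/m_1\omega_{1j}^2$.

By a solution we mean a weak solution with $0\le f_i\le1$ that obeys the balance laws of Eq. (1) [15]. It conserves the atom numbers and the energy $E$. Its moments $I_j=\sum_im_i^3\int m_ix_j^2f_i$ satisfy $\dot I_j=2\sum_im_i^3\int m_ix_jv_jf_i$ and $\sum_j\ddot I_j=4E$. Its entropy satisfies

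$$
\mathcal S(t)-\mathcal S(0)\ge\frac2K\int_0^t\!\!\int B\big(\sqrt{F'}-\sqrt F\big)^2 . \tag{13}
$$

Let $M(t)$ be the local equilibrium of the ideal flow with the same initial state. Let $\mathcal H$ be the Fermi–Dirac relative entropy of $f$ with respect to $M$ [16], which satisfies $\mathcal H\ge\sum_im_i^3\int(\sqrt{f_i}-\sqrt{M_i})^2$. The counterpart of (7) is $\mathcal E=\mathcal H+\mathcal S(t)-\mathcal S(0)$. Navier–Stokes theory would make it of order $K$.

**Result III.** *There is a time $t_0>0$, independent of $K$, such that every solution obeys*

$$
\int_0^{t_0}\mathcal E\,dt\gtrsim\big[K/\ln^3(1/K)\big]^{\kappa/(2\kappa-1)} . \tag{14}
$$

*If the species have equal trap frequencies, then $t_0>0$ is arbitrary. In that case the mass-weighted aspect ratio at $t_0$ lies below its ideal value by at least a constant times the right-hand side.*

*Proof.* We first describe $M$. The light gas alone has the self-similar ideal flow [17]

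$$
\bar u_j=H_jx_j,\qquad H_j=\dot b_j/b_j,\qquad \ddot b_j=\omega_j^2\theta/b_j,\qquad \theta=(b_r^2b_z)^{-2/3},
$$

with $b_j(0)=1$, $\dot b_j(0)=0$ and temperature $\theta$. Put $y_j=x_j/b_j$, $c=v-\bar u$ and $k=H_r-H_z$. Then $\Lambda_1=\ln[(1-M_1)/M_1]$ satisfies

$$
\Lambda_1=\frac{c^2}{2\theta}+\sum_j\frac{\omega_j^2y_j^2}2-\alpha_1,\qquad (\partial_t+v\cdot\nabla)\Lambda_1=\frac{2k}{3\theta}\,q(c). \tag{15}
$$

For equal frequencies this is also the ideal flow of the mixture, with $\Lambda_2+\alpha_2=m_2(\Lambda_1+\alpha_1)$.

The shear $k$ is positive for all $t>0$. To see this, put $d_j=b_j/\omega_j$ and $Z=\dot d_r^2-\dot d_z^2$. Then $\dot Z=2\theta k$ and $\partial_t(d_r\dot d_r-d_z\dot d_z)=Z$. Initially $k$ increases from zero. At a first later zero $t_1$ we would have $H_r=H_z=H$ and

$$0<Z(t_1)=H\int_0^{t_1}Z\le Ht_1Z(t_1).$$

But $\sum_jd_j^2$ is a positive constant plus a multiple of $t^2$, which forces $Ht_1<1$, a contradiction.

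For unequal frequencies, (15) remains valid in the tail. Let bars denote the self-similar flow, and put $p=\ln(P/\bar P)$ and $\tilde u=u-\bar u$. With $D_t=\partial_t+u\cdot\nabla$, the Euler equations read

$$
\begin{aligned}
&D_tp+\tfrac53\operatorname{div}\tilde u=-\tilde u\cdot\nabla\ln\bar P,\qquad D_ts=-\tilde u\cdot\nabla\bar s,\\
&D_t\tilde u+\Theta\nabla p=-\tilde u\cdot\nabla\bar u-(\Theta-\bar\Theta)\nabla\ln\bar P .
\end{aligned}
$$

Here $\bar s+s$ stands for each of the transported quantities $\ln(\Theta P^{-2/5})$, $\ln(TP^{-2/5})$ and the two log-fugacities. For the heavy fugacity, $\bar s$ is its initial profile evaluated at $y$.

In the coordinates $y$ this system is symmetric hyperbolic with bounded coefficients. Its right-hand sides vanish with $U=(p,\tilde u,s)$, and their coefficients are $O(1+|y|)$. The initial $U$ decays like a Gaussian because the heavy trap is steeper.

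We use the $H^6$ energy estimate [18] for $U\exp[(2-C_1t)\sqrt{1+y^2}]$. In every product, all factors but one are bounded by Sobolev embedding, and a large $C_1$ absorbs the linear growth as in Lemma 2. Approximation by compactly supported data then gives a solution on an interval $[0,t_0]$ with $|U|+|\nabla U|\lesssim e^{-|y|}$. Thus (15) holds for bounded $c$ up to exponentially small terms.

We now prove (14). Put $\delta=\max(K,\int_0^{t_0}\mathcal E\,dt)$. We may assume $\delta\le K^{1/2}$, since otherwise (14) already holds. On the axis that defines $\kappa$, choose $y_0$ where the light fugacity is $\mu=\delta^{1/\kappa}$. Its distance from the center is $R\asymp\sqrt{\ln(1/K)}$, and the heavy fugacity there is $\lesssim\delta$.

Consider the cell $t_0/4<t<t_0/2$, $|y-y_0|<1/R$, $|c|<1$, on which $M_1\asymp\mu$. Let $\varphi=\chi\,q(c)$ with a smooth bump $\chi\ge0$ on the cell, so that $|(\partial_t+v\cdot\nabla)\varphi|\lesssim R$. Let $\beta(f)=\mu\beta_0(f/\mu)$, where $\beta_0$ is fixed and smooth, $\beta_0'$ has compact support, and $\beta(M_1)=M_1$ on the cell.

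The collision term is integrable, because $\int Bf_2\,dv_*\lesssim n_2^{2/3}$ and the energy bounds $\int n_i^{5/3}dx$. The chain rule therefore gives

$$
\int\varphi\,(\partial_t+v\cdot\nabla)M_1=\int[\beta(f_1)-M_1](\partial_t+v\cdot\nabla)\varphi+\frac1K\int\varphi\,\beta'(f_1)B\,(F'-F). \tag{16}
$$

By (15), the left side has magnitude $\asymp\mu R^{-3}$. Since $|\beta(f_1)-M_1|\lesssim\sqrt\mu\,|\sqrt{f_1}-\sqrt{M_1}|$, the first term on the right is $\lesssim\sqrt{\mu\delta/R}$. This is negligible because $\delta R^5/\mu\to0$.

In the last term we use

$$|F'-F|\le\big(\sqrt{F'}-\sqrt F\big)^2+2\sqrt F\,\big|\sqrt{F'}-\sqrt F\big| .$$

Wherever $\beta'(f_1)\ne0$ we have $F\lesssim\mu f_2$, and $\int_{|c|<1}B\,dv\lesssim1$. The time-integrated number of heavy atoms in the spatial cell is $\lesssim\delta$, since $f_2\le2M_2+2(\sqrt{f_2}-\sqrt{M_2})^2$. By (13) and the Cauchy–Schwarz inequality, the last term is $\lesssim\delta+\delta\sqrt{\mu/K}$.

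We conclude that $\mu R^{-3}\lesssim\delta\sqrt{\mu/K}$, that is, $\delta^{2-1/\kappa}\gtrsim KR^{-6}$. This bound on $\delta$ exceeds $K$, so (14) follows.

For equal frequencies, the ideal flow conserves entropy and $\mathcal E=\sum_im_i^3\int\Lambda_i(f_i-M_i)$. The distributions $f$ and $M$ have the same atom numbers, energy and $\sum_jI_j$. Let $X$ be the excess of $I_3$ over its ideal value, so that the excess of $I_1+I_2$ is $-X$. Expanding the quadratic $\Lambda_i$ and using $\theta\omega_j^2/b_j^2=\dot H_j+H_j^2$ gives

$$2\theta\mathcal E=k\dot X-[\dot k+2k(H_r+H_z)]X .$$

With $X(0)=\dot X(0)=0$, this integrates to the nonlinear version of (8),

$$
X(t)=k\,b_r^2b_z^2\int_0^t\frac{2\theta\,\mathcal E}{k^2b_r^2b_z^2}\,dt' .
$$

The weight is bounded below on $(0,t_0]$, so $X(t_0)\gtrsim\int_0^{t_0}\mathcal E\,dt$. The cloud is thus longer and narrower than the ideal one by the stated amount. ∎

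The exponents are small for the available mixtures. In Result I, $1/\kappa$ is 0.25 for Dy-K, 0.15 for Li-K and 0.11 for Li-Cr. For Li-K the deviation falls only as $N^{-0.05}$, up to a logarithm, so halving it asymptotically takes about a million times more atoms. For the trap frequencies reported in Ref. [6], Result III applies with $\kappa\approx3.2$ and exponent 0.59.

These statements have definite limits. They are theorems about Eq. (1), which omits mean-field shifts, pairing and intraspecies scattering. They fix orders of magnitude as $K\to0$, not prefactors, and so do not provide a fit to existing data. The matching upper and lower bounds are proved in linear response [19]. We have no nonlinear upper bound, and it remains open whether the exponent in (14) can be lowered to $1/\kappa$.

In conclusion, the two hydrodynamic signatures of a Fermi-Fermi mixture approach their ideal values at different rates. Collective flow converges at least at the first-order rate. Elliptic flow is limited by a shell of light atoms at the edge of the heavy cloud, which turns the mass ratio into an exponent. A viscosity inferred from the light species' aspect ratio would therefore mainly describe this shell, whereas the heavy species is asymptotically much less affected. Species-selective potentials, which control the relative size of the two clouds, offer a way to test this prediction.

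---

[1] K. M. O'Hara *et al.*, Science **298**, 2179 (2002).

[2] C. Cao *et al.*, Science **331**, 58 (2011).

[3] P. Pedri, D. Guéry-Odelin, and S. Stringari, Phys. Rev. A **68**, 043608 (2003).

[4] G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev. A **57**, 2938 (1998). The idea of ending hydrodynamics at a surface of unit collision probability is due to these authors.

[5] T. Schäfer, Phys. Rev. A **82**, 063629 (2010); M. Bluhm and T. Schäfer, Phys. Rev. Lett. **116**, 115301 (2016).

[6] A. Trenkwalder *et al.*, Phys. Rev. Lett. **106**, 115304 (2011), arXiv:1011.5192.

[7] C. Ravensbergen *et al.*, Phys. Rev. Lett. **124**, 203402 (2020), arXiv:1909.03424.

[8] Z.-X. Ye *et al.*, arXiv:2502.05006.

[9] G. Wang, T. Wu, and L. Xiong, arXiv:2603.21646.

[10] H.-J. Drescher, A. Dumitru, C. Gombeaud, and J.-Y. Ollitrault, Phys. Rev. C **76**, 024905 (2007).

[11] J. W. Chamberlain, Planet. Space Sci. **11**, 901 (1963).

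[12] Y. Castin, C. R. Physique **5**, 407 (2004).

[13] A. Griffin, W.-C. Wu, and S. Stringari, Phys. Rev. Lett. **78**, 1838 (1997).

[14] L. Desvillettes and C. Villani, Commun. Partial Differ. Equ. **25**, 261 (2000).

[15] For existence theory with one species and integrable kernels, see J. Dolbeault, Arch. Ration. Mech. Anal. **127**, 101 (1994), and T. Allemand, C. R. Acad. Sci. Paris, Ser. I **348**, 763 (2010). Result III takes the balance laws as hypotheses and does not require uniqueness.

[16] Relative entropy as a measure of the distance from ideal flow goes back to H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[17] F. J. Dyson, J. Math. Mech. **18**, 91 (1968); C. Menotti, P. Pedri, and S. Stringari, Phys. Rev. Lett. **89**, 250402 (2002).

[18] T. Kato, Arch. Ration. Mech. Anal. **58**, 181 (1975).

[19] The proof of Result I uses only $|w|(1+|w|)^{-4}\lesssim B\le1/|w|$. It therefore also holds at any fixed detuning from resonance when $\tau<\pi/2$.
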